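\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathrm E}

\begin{document}

\title{Divergence Regularized Optimal Couplings:\\ Sharp Sample Complexity and the Quadratic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case sampling error of the optimal coupling in $L^p$-regularized optimal transport, over all marginals on Polish spaces and all continuous costs with values in $[0,1]$. For quadratic regularization of strength $\epsilon\le1$ and $n$ observations, the error against bounded test functions has exact order $\min\{1,(\epsilon^2n)^{-1/3},(\epsilon^3n)^{-1/2}\}$. A corresponding formula holds for every $1<p\le2$, and no estimator improves on it by more than a power of $\log(e/\epsilon)$. The quadratic penalty is a threshold: for $p>2$ and small fixed $\epsilon$, the minimax rate is $n^{-(p+1)/(4p-2)}$, which is slower than parametric. For entropic regularization with a Lipschitz cost on $[0,1]^d$, we prove the bound $\epsilon^{-3d/2}n^{-1/2}$ for arbitrary marginals and show that it is optimal up to logarithms when $n\ge\epsilon^{-5d}$. The upper bounds follow from deterministic inequalities that control the $L^1$ distance to the optimal coupling by the violation of the marginal equations. They require no connectedness, spectral gap, or uniqueness of the dual potentials.
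\end{abstract}

\section{Introduction}
In many uses of optimal transport, the object of interest is the coupling, which records how mass is matched. It is usually computed from samples and with a divergence penalty, such as the entropy \citep{Cuturi} or the squared $L^2$ norm \citep{Blondel}. One then needs to know how many observations make the computed coupling accurate, and how this number grows as the penalty is weakened.

For the transport value, a parametric bound holds for every bounded continuous cost and every pair of marginals \citep{YZ}. The coupling is harder. Parametric bounds for it have been obtained by first controlling the dual potentials, and this needs coercivity of the dual objective. For sparse regularizers, coercivity can be arbitrarily weak, and it fails altogether when the support of the coupling splits into several pieces. For the entropy it can be exponentially weak in $1/\epsilon$.

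This paper bounds the coupling directly. The difference of two optimal densities is a flow that runs from high to low values of a potential. The amount of this flow that crosses any level of the potential is bounded by the marginal error, and a bounded number of levels accounts for most of the flow. We use this observation to obtain bounds that are uniform over costs and marginals, and we construct examples that attain them.

\subsection{Related work}
Duality and H\"older stability for general divergences were developed by \citet{BEZ}. Our starting point is the work of \citet{YZ}, who proved a dimension-free $n^{-1/2}$ bound for the value on Polish spaces and central limit theorems under uniqueness of the potentials. Their results do not cover the coupling. Central limit theorems for sparse couplings were obtained by \citet{GEN}, for $C^2$ conjugates, $C^1$ costs and compact supports of which one is connected, and by \citet{GBN}, for the quadratic penalty with quadratic cost and convex supports. These theorems are asymptotic and do not quantify the constants.

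The closest finite-sample results are the following. \citet{GNS} bound the value for all $L^p$ penalties with explicit dependence on $\epsilon$. For $p\le2$ they also obtain a parametric rate for the potentials, assuming a Lipschitz cost and densities bounded above and below on convex (or connected Lipschitz) domains in $\mathbb R^d$. The power of $1/\epsilon$ in that bound grows with $d$. For entropic couplings, \citet{RS} proved the rate $n^{-1/2}$ with a constant exponential in $1/\epsilon$. \citet{Stromme} obtained polynomial constants, at rate $n^{-1/4}$ for arbitrary marginals and at the parametric rate under manifold assumptions. On the deterministic side, \citet{GNR} proved an $L^2$ error bound for quadratically regularized potentials, and \citet{GN} deduced local Lipschitz stability. Both assume a marginal with convex support and a density bounded above and below.

We borrow three ideas. Viewing the population density as an approximate solution of the empirical problem is the method of \citet{RS} and \citet{Stromme}, also used by \citet{YZ}. Cutting a flow at the levels of its potential is a standard tool for electrical flows on expanders \citep{KM,FKPS}. The moment-matching lower bound follows \citet{LNS} and \citet{CL}.

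\subsection{Contributions and organization}
First, we prove a global $L^1$ error bound. For the entropy and for $L^p$ penalties with $p\le2$, suppose that the optimal density is at most $K$. Then the density generated by any bounded pair of potentials is within $35K$ times its marginal error of the optimal one (Theorem~\ref{thm:lip}). This gives the sampling bound $70K^{3/2}n^{-1/2}$ with no further condition on the cost or the marginals. It also gives global Lipschitz stability of the coupling. For the entropy, $K$ can be replaced by a covering number, which yields a parametric rate with polynomial constants for arbitrary marginals.

Second, for $1<p\le2$ we find the worst-case error of the empirical coupling up to constants, simultaneously in $n$ and $\epsilon$ (Theorem~\ref{thm:sharp}). For the quadratic penalty it is
\begin{equation*}
 \begin{cases}
 1,& n\le\epsilon^{-2},\\
 (\epsilon^2n)^{-1/3},&\epsilon^{-2}\le n\le\epsilon^{-5},\\
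 (\epsilon^3n)^{-1/2},& n\ge\epsilon^{-5}.
 \end{cases}
\end{equation*}
Up to logarithmic factors, the same lower bound holds for every estimator.

Third, we show that the uniform parametric rate ends at $p=2$. For $p>2$ and fixed $\epsilon\le4^{-p}$, the minimax rate is $n^{-(p+1)/(4p-2)}$ and the empirical coupling attains it (Theorem~\ref{thm:threshold}). By contrast, the value converges at the parametric rate for every $p$ \citep{GNS}.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:concl} discusses what remains open. The moment-matching lemma is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\mu$ and $\nu$ be Borel probability measures on Polish spaces $(\mathcal X,d_x)$ and $(\mathcal Y,d_y)$. The empirical measures of two independent i.i.d.\ samples of size $n$ are $\mu_n$ and $\nu_n$. We write $\alpha f=\int f\dd\alpha$. If $\alpha,\beta$ are measures on $\mathcal X,\mathcal Y$ and $k$ is a function of two variables, then $\beta k(x)$ and $\alpha k(y)$ are its partial integrals. The image of $\beta$ under $v$ is $v_\#\beta$, and $W_1$ is the Wasserstein distance of order one. Constants $C$ may vary between occurrences. The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Each statement specifies what its constants depend on.

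\subsection{Dual formulation and risks}
Let $\phi:[0,\infty)\to\mathbb R$ be continuous, strictly convex and superlinear, with $\phi(1)=0$, and put $\psi(t)=\sup_{r\ge0}\{rt-\phi(r)\}$. For probability measures $\alpha,\beta$, the regularized problem is to minimize
\begin{equation}\label{eq:primal}
 \int\{c\rho+\epsilon\,\phi(\rho)\}\dd(\alpha\otimes\beta)
\end{equation}
over all $\rho\ge0$ such that $\rho\cdot(\alpha\otimes\beta)$ has marginals $\alpha$ and $\beta$.

\begin{assumption}[Standing assumptions]\label{ass}
The cost $c:\mathcal X\times\mathcal Y\to[0,1]$ is continuous and $0<\epsilon\le1$. The function $\theta:=\psi'$ is continuous, and there are $t_1<t_0$ such that $\theta(t_0)=1$ and $\theta$ is strictly increasing on $[t_1,\infty)$.
\end{assumption}

This assumption is in force throughout. Note that $\theta$ is nonnegative and nondecreasing.

\begin{definition}[$\gamma$-regularity]
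Let $0<\gamma\le1$. We call $\theta$ \emph{$\gamma$-regular} if it is $\gamma$-H\"older on bounded intervals and $t_1$ can be chosen so that the difference quotients of $\theta$ are bounded away from zero on each bounded subinterval of $[t_1,\infty)$.
\end{definition}

The main examples are
\begin{equation*}
 \phi_1(r)=r\log r-r+1,\quad\theta_1(t)=e^t;\qquad
 \phi_p(r)=\frac{r^p-1}{p},\quad\theta_p(t)=t_+^{1/(p-1)}\quad(p>1).
\end{equation*}
For $1\le p\le2$, the function $\theta_p$ is convex, log-concave and $1$-regular. For $p>2$ it is $1/(p-1)$-regular.

\begin{proposition}[Potentials]\label{prop:dual}
For all probability measures $\alpha,\beta$ there are bounded measurable $f,g$ such that
\begin{equation*}
 \xi(x,y)=\frac{f(x)+g(y)-c(x,y)}{\epsilon},\qquad\rho=\theta(\xi)
\end{equation*}
satisfy $\beta\rho(x)=\alpha\rho(y)=1$ for all $x,y$. The function $\rho$ is the almost surely unique minimizer of \eqref{eq:primal}, and $\xi$ takes values in $J:=[t_0-2/\epsilon,\,t_0+2/\epsilon]$.
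\end{proposition}
\begin{proof}
We first bound an arbitrary solution of the marginal equations. Suppose that $g(y)>g(y')+1$. Then $\xi(x,y)>\xi(x,y')$ for all $x$. Hence $\rho(x,y)\ge\rho(x,y')$, with strict inequality on the set $\{x:\rho(x,y')\ge1\}$, which has positive measure. This contradicts $\alpha\rho(y)=\alpha\rho(y')$. Therefore $\xi(x,\cdot)$ has oscillation at most $2/\epsilon$. Since $\beta\rho(x)=1$, it takes a value at most $t_0$ and a value at least $t_0$. Thus $\xi\in J$.

If $\theta(t)\ge t$ for large $t$, a bounded solution of the marginal equations exists by \citet[Lemma 2.3]{BEZ}; see also \citet[Section 2.2]{YZ}. In general, apply that result to the divergence whose conjugate is $\psi(t)+\frac13(t-\max J)_+^3$. By the first paragraph the solution has $\xi\in J$, where $\theta$ has not been changed. Finally, $\phi(\tilde\rho)-\phi(\rho)\ge\xi(\tilde\rho-\rho)$ for every competitor $\tilde\rho$. Integrating gives optimality, and strict convexity gives uniqueness.
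\end{proof}

Let $\rho^*,\pi^*$ be the optimal density and coupling for $(\mu,\nu)$, and $\rho_n,\pi_n$ those for $(\mu_n,\nu_n)$. The matrix of values of $\rho_n$ on the sample is the unique minimizer of a strictly convex problem over a fixed polytope, so it depends continuously on the sample. We study the density error
\begin{equation*}
 \Delta_n:=\|\rho_n-\rho^*\|_{L^1(\mu_n\otimes\nu_n)}
\end{equation*}
and the errors $\pi_n\eta-\pi^*\eta$, where a \emph{test function} $\eta$ is any measurable map $\mathcal X\times\mathcal Y\to[-1,1]$. For $\phi=\phi_p$, the worst-case risk of the empirical coupling and the minimax risk are
\begin{equation*}
 \mathcal R_p(n,\epsilon):=\sup_{c,\eta}\,\sup_{\mu,\nu}\E|\pi_n\eta-\pi^*\eta|,
 \qquad
 \mathcal M_p(n,\epsilon):=\sup_{c,\eta}\,\inf_{\widehat T}\,\sup_{\mu,\nu}\E|\widehat T-\pi^*\eta|.
\end{equation*}
The outer suprema also range over the spaces, and $\widehat T$ is any measurable function of the samples. Taking $\eta$ to be the indicator of a set of $x$ values reduces the problem to estimating a Bernoulli mean. Hence, with an absolute constant,
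\begin{equation}\label{eq:trivial}
 \mathcal R_p(n,\epsilon)\ge\mathcal M_p(n,\epsilon)\gtrsim n^{-1/2}.
\end{equation}
For $1<p\le2$, the rate will be
\begin{equation}\label{eq:rate}
 \tau_p(n,\epsilon):=\min\Big\{1,\ \big(s^p/\epsilon\big)^{1/(p+1)},\ K_\epsilon s\Big\},
 \qquad K_\epsilon:=\epsilon^{-1/(p-1)},\quad s:=\sqrt{K_\epsilon/n}.
\end{equation}

\section{Finite-sample bounds for the optimal coupling}\label{sec:upper}
The principal upper bounds are as follows.

\begin{theorem}[Dimension-free bounds]\label{thm:upper}
Let $\mu,\nu$ be arbitrary and let $\eta$ be a test function.
\begin{enumerate}
 \item If $\theta$ is convex and log-concave and $\rho^*\le K$, then $\E\Delta_n\le70K^{3/2}n^{-1/2}$.
 \item If $\phi=\phi_p$ with $1<p\le2$, then, with $C$ depending only on $p$,
 \begin{equation*}
  \E\Delta_n+\E|\pi_n\eta-\pi^*\eta|\le C\tau_p(n,\epsilon).
 \end{equation*}
 \item If $\theta$ is $\gamma$-regular, then, with $C$ depending only on $\phi$, $\gamma$ and $\epsilon$,
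 \begin{equation*}
  \E\Delta_n+\E|\pi_n\eta-\pi^*\eta|\le Cn^{-(1+2\gamma)/(4+2\gamma)}.
 \end{equation*}
\end{enumerate}
\end{theorem}

The theorem follows from three deterministic error bounds, which share the following setting. Let $\alpha,\beta$ be probability measures, and let $\xi(x,y)$, $u(x)$ and $v(y)$ be bounded measurable functions. Put
\begin{equation}\label{eq:setting}
 \rho=\theta(\xi),\qquad\sigma=\theta\big(\xi+u(x)-v(y)\big),\qquad j=\sigma-\rho,\qquad
 D=\|\beta j\|_{L^1(\alpha)}+\|\alpha j\|_{L^1(\beta)}.
\end{equation}
Thus $D$ is the discrepancy between the marginals of $\rho$ and $\sigma$. We write $\|j\|_1$ for the norm in $L^1(\alpha\otimes\beta)$, and $I=I(x,y)$ for the closed interval with endpoints $u(x)$ and $v(y)$.

\begin{lemma}[Level cuts]\label{lem:cut}
Let $m$ be a finite Borel measure on $\mathbb R$.
\begin{enumerate}
 \item We have $\int|j|\,m(I)\dd(\alpha\otimes\beta)\le m(\mathbb R)D$.
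 \item Let $\beta'$ be a measure on $\mathcal Y$ with $v_\#\beta'\le m$. For every $x$ and $h>0$, each of the sets
 \begin{equation*}
  \{y:v(y)\le u(x),\ m(I)\le h\},\qquad\{y:v(y)\ge u(x),\ m(I)\le h\}
 \end{equation*}
 has $\beta'$-measure at most $h$. The same holds with the two variables exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $t\in\mathbb R$ and let $F(z)=\operatorname{sign}(z-t)$, with $F(t)=0$. Since $\theta$ is nondecreasing, $j\ge0$ where $u\ge v$ and $j\le0$ where $u\le v$. Consequently
\begin{equation*}
 |j|\,\mathbf 1_{\{t\in I\}}\le j\,\big(F(u)-F(v)\big).
\end{equation*}
The integral of the right-hand side is $\int F(u)\,\beta j\dd\alpha-\int F(v)\,\alpha j\dd\beta\le D$. Integrating in $t$ against $m$ proves the first assertion.

For the second, the set of $t\le u(x)$ with $m([t,u(x)])\le h$ is empty or an increasing union of intervals of $m$-measure at most $h$. So its $m$-measure is at most $h$, and its preimage under $v$ is the first set in the statement. The other set is treated in the same way.
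\end{proof}

If $D=0$, choosing $m$ with full support shows that $j=0$ almost everywhere. We therefore assume $D>0$ in the proofs below.

The next theorem is the main step. We call a pair $(x,y)$ short if $m(I)$ is small, and long otherwise. Long pairs are controlled by Lemma~\ref{lem:cut}. We show that, on one side of $u(x)$, the short pairs carry no more flow than the long ones. The other side is then controlled by approximate conservation of mass at $x$.

\begin{theorem}[Linear error bound]\label{thm:lip}
In the setting \eqref{eq:setting}, assume that $\beta\rho\equiv1$ or $\beta\sigma\equiv1$. Let $K\ge1$, and assume one of the following:
\begin{enumerate}
 \item[(a)] $\theta$ is convex and log-concave, and $\rho\le K$;
 \item[(b)] $\theta(t)=e^t$, and $\rho(x,y)\le w(y)$ for a measurable $w$ with $\beta w\le K$.
\end{enumerate}
Then $\|\sigma-\rho\|_1\le35KD$.
\end{theorem}
\begin{proof}
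In case (a), set $w\equiv K$. Fix $x$. We claim that
\begin{equation}\label{eq:compare}
 \rho(x,y')\,|j(x,y)|\le w(y)\,|j(x,y')|\qquad\text{whenever }v(y)\in I(x,y').
\end{equation}
Put $z=u(x)-v(y)$ and $z'=u(x)-v(y')$, so that $z$ lies between $0$ and $z'$. In case (b), the claim follows from $|j(x,y)|=\rho(x,y)|e^z-1|$ and $|e^z-1|\le|e^{z'}-1|$. In case (a), we may assume $\rho(x,y')>0$. Let $\bar t=\sup\xi$, so that $0<\theta(\bar t)\le K$. Convexity and monotonicity of $\theta$ give
\begin{equation*}
 |j(x,y)|\le|\theta(\bar t+z)-\theta(\bar t)|\le\theta(\bar t)\left|\frac{\theta(\bar t+z')}{\theta(\bar t)}-1\right|.
\end{equation*}
By log-concavity, $t\mapsto|\theta(t+z')/\theta(t)-1|$ is nonincreasing on $\{\theta>0\}$, for either sign of $z'$. Its value at $t=\xi(x,y')\le\bar t$ is $|j(x,y')|/\rho(x,y')$. This proves \eqref{eq:compare}.

Let $m=v_\#(w\beta)$, a measure of total mass at most $K$. Suppose first that $\beta\rho(x)\ge1/2$. Then one of the sets $\{v\le u(x)\}$ and $\{v\ge u(x)\}$, which we call $H$, satisfies $\int_H\rho(x,\cdot)\dd\beta\ge1/4$. Split it into
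\begin{equation*}
 S=\{y\in H:m(I(x,y))\le1/8\},\qquad T=H\setminus S.
\end{equation*}
Lemma~\ref{lem:cut} gives $\int_Sw\dd\beta\le1/8$, and hence $\int_T\rho(x,\cdot)\dd\beta\ge1/8$. The intervals $I(x,y)$, $y\in H$, are nested, so \eqref{eq:compare} applies to all $y\in S$ and $y'\in T$. Integrating it over $S\times T$ yields
\begin{equation*}
 \int_S|j(x,\cdot)|\dd\beta\le\int_T|j(x,\cdot)|\dd\beta.
\end{equation*}
The function $j(x,\cdot)$ has one sign on $H$ and the opposite sign on its complement. Therefore
\begin{equation*}
 \int|j|\dd\beta\le|\beta j(x)|+2\int_H|j|\dd\beta
 \le|\beta j(x)|+4\int_T|j|\dd\beta
 \le|\beta j(x)|+32\int|j|\,m(I)\dd\beta.
\end{equation*}

If instead $\beta\rho(x)<1/2$, then $\beta\sigma(x)=1$. In that case $\beta j(x)>1/2$ and $\int|j|\dd\beta\le3/2\le3|\beta j(x)|$. Integrating over $x$ and using Lemma~\ref{lem:cut}, we obtain $\|j\|_1\le3D+32KD$.
\end{proof}

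When $D$ is not very small, it is better to use the bounded range of the potentials.

\begin{proposition}[Intermediate error bound]\label{prop:mid}
In the setting \eqref{eq:setting}, let $\theta=\theta_p$ with $1<p\le2$. Assume that $|u(x)-v(y)|\le4/\epsilon$ for all $x,y$, and that $\rho$ or $\sigma$ has integral one. Then, with $C$ depending only on $p$,
\begin{equation*}
 \|\sigma-\rho\|_1\le C\big(D^p/\epsilon\big)^{1/(p+1)}+3D.
\end{equation*}
\end{proposition}
\begin{proof}
Since $\int(\rho+\sigma)\dd(\alpha\otimes\beta)\le2+D$, we may assume $D\le1$. All values of $u$ and $v$ lie in an interval of length $8/\epsilon$. Let $m$ be the sum of $v_\#\beta$ and the uniform probability measure on this interval, and let $S=\{(x,y):m(I)\le h\}$. By Lemma~\ref{lem:cut}, the integral of $|j|$ outside $S$ is at most $2D/h$, and $(\alpha\otimes\beta)(S)\le2h$.

On $S$ we have $|u-v|\le8h/\epsilon$. Since $\theta_p'=\theta_p^{2-p}/(p-1)$ on $(0,\infty)$, it follows that $|j|\le C(h/\epsilon)(\rho+\sigma)^{2-p}$ there. H\"older's inequality bounds the integral of $|j|$ over $S$ by $C(h/\epsilon)3^{2-p}(2h)^{p-1}$. Thus $\|j\|_1\le2D/h+Ch^p/\epsilon$, and we take $h=(\epsilon D)^{1/(p+1)}$.
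\end{proof}

For general regularizers we use a different consequence of Lemma~\ref{lem:cut}: the functions $u$ and $v$ need not be close to a constant, but they are close to a finite set of constants.

\begin{theorem}[H\"older error bound]\label{thm:holder}
In the setting \eqref{eq:setting}, let $\theta$ be $\gamma$-regular. Assume that $\xi$ and $\xi+u(x)-v(y)$ take values in $J$, and that $\beta\rho\equiv\alpha\rho\equiv1$. Then, with $C$ depending only on $\phi$, $\gamma$ and $\epsilon$,
\begin{equation*}
 \|\sigma-\rho\|_1\le CD^{(1+2\gamma)/(2+\gamma)}.
\end{equation*}
\end{theorem}
\begin{proof}
We first find a nonempty set $T\subset\mathbb R$ with at most $C$ points such that $d:=\operatorname{dist}(\cdot,T)$ satisfies
\begin{equation}\label{eq:cluster}
 \int d(u)\dd\alpha+\int d(v)\dd\beta\le CD.
\end{equation}
Let $t_2=(t_0+t_1)/2$ and $A_x=\{y:\xi(x,y)\ge t_2\}$. The equation $\beta\rho(x)=1$ gives
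\begin{equation*}
 \beta(A_x)\ge\frac{1-\theta(t_2)}{\theta(\max J)}=:2q>0.
\end{equation*}
For $y\in A_x$, the lower bound on difference quotients gives $|j|\gtrsim\min\{|u-v|,t_2-t_1\}$. Since $|u-v|\le4/\epsilon$, we have $|u-v|\le C|j|$ for such $y$.

Let $T$ consist of the quantiles of $v_\#\beta$ at the levels $q,2q,\ldots$ below one. Every interval disjoint from $T$ has $v_\#\beta$-measure at most $q$. Hence, for each $x$, the points $y\in A_x$ for which $I(x,y)$ meets $T$ have measure at least $q$. For these points $d(u(x))\le|u(x)-v(y)|\le C|j(x,y)|$, so
\begin{equation*}
 q\,d(u(x))\le C\int|j|\,\#(I\cap T)\dd\beta.
\end{equation*}
Lemma~\ref{lem:cut}, applied to the counting measure on $T$, bounds the first integral in \eqref{eq:cluster}. Adding the corresponding quantiles of $u_\#\alpha$ to $T$ preserves this bound and, by symmetry, bounds the second integral.

Let $T'$ consist of $T$ and the midpoints between consecutive points of $T$. By Lemma~\ref{lem:cut}, the pairs for which $I$ meets $T'$ contribute at most $CD$ to $\|j\|_1$. For every other pair, $d$ is affine with slope $\pm1$ on $I$, and therefore
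\begin{equation}\label{eq:affine}
 |u-v|\le\max_Id\le d(u)+d(v).
\end{equation}
If $\gamma=1$, then $|j|\le C|u-v|$, and the theorem follows from \eqref{eq:cluster} and \eqref{eq:affine}.

If $\gamma<1$, define
\begin{equation*}
 m=u_\#\alpha+v_\#\beta+D^{-1}\big(1+d(t)/D\big)^{-1/\gamma}\dd t.
\end{equation*}
Its mass is at most $2+2\gamma\,\#T/(1-\gamma)$. The pairs with $m(I)>h$ thus contribute at most $CD/h$. Let $S$ be the set of pairs with $m(I)\le h$ and $I\cap T'=\emptyset$. On $S$, the absolutely continuous part of $m$ and \eqref{eq:affine} give
\begin{equation*}
 |j|\le C|u-v|^\gamma\le C(hD)^\gamma\left(1+\frac{d(u)+d(v)}{D}\right).
\end{equation*}
By Lemma~\ref{lem:cut}, the sections of $S$ in either variable have measure at most $2h$. Together with \eqref{eq:cluster}, this bounds the integral of $|j|$ over $S$ by $Ch^{1+\gamma}D^\gamma$. We have shown that
\begin{equation*}
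 \|j\|_1\le C\big(D+D/h+h^{1+\gamma}D^\gamma\big).
\end{equation*}
Take $h=D^{(1-\gamma)/(2+\gamma)}$ and use $D\le2\theta(\max J)$ to absorb the first term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\alpha=\mu_n$ and $\beta=\nu_n$. By Proposition~\ref{prop:dual}, the densities $\rho^*$ and $\rho_n$, in either order, are of the form \eqref{eq:setting}, with both arguments of $\theta$ in $J$. The density $\rho_n$ satisfies the marginal equations exactly, so
\begin{equation*}
 D=\|\nu_n\rho^*-1\|_{L^1(\mu_n)}+\|\mu_n\rho^*-1\|_{L^1(\nu_n)}.
\end{equation*}
Let $\chi=\int(\rho^*)^2\dd(\mu\otimes\nu)$, so that $1\le\chi\le\sup\rho^*$. For fixed $x$, the quantity $\nu_n\rho^*(x)$ is an average of i.i.d.\ variables with mean one. Independence of the samples and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:ED}
 \E D\le2\sqrt{\chi/n}.
\end{equation}
The statistic $(\mu_n\otimes\nu_n)(\eta\rho^*)$ has mean $\pi^*\eta$. Both partial integrals of $\eta\rho^*$ are bounded by one, so its Hoeffding decomposition bounds its variance by $2/n+\chi/n^2$. Hence
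\begin{equation}\label{eq:test}
 \E|\pi_n\eta-\pi^*\eta|\le\E\Delta_n+2\sqrt{\chi/n}.
\end{equation}

The first assertion follows from Theorem~\ref{thm:lip} with $\rho=\rho^*$, together with \eqref{eq:ED}.

For the second, note that $\rho^*\le(3/\epsilon)^{1/(p-1)}\le CK_\epsilon$. Let $s$ be as in \eqref{eq:rate}. Both expectations in the statement are at most $2$, which settles the case $s\ge1$. If $s<1$, then $s\le\tau_p(n,\epsilon)$. The first assertion gives $\E\Delta_n\le CK_\epsilon s$. Proposition~\ref{prop:mid}, Jensen's inequality and \eqref{eq:ED} give $\E\Delta_n\le C(s^p/\epsilon)^{1/(p+1)}+Cs$. Combining these bounds with \eqref{eq:test} proves the claim.

The third assertion follows from Theorem~\ref{thm:holder} with $\rho=\rho_n$, Jensen's inequality, \eqref{eq:ED} and \eqref{eq:test}, since $\chi\le\theta(\max J)$.
\end{proof}

Entropic densities can be exponentially large in $1/\epsilon$. Case (b) of Theorem~\ref{thm:lip} replaces their supremum by a covering number. The first covering argument below is in the spirit of \citet{Stromme}. The second is the classical argument for approximating convex bodies by polytopes \citep{Dudley}.

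\begin{corollary}[Entropic couplings]\label{cor:ent}
Let $\phi=\phi_1$. For all $\mu,\nu$ and all test functions $\eta$,
\begin{equation*}
 \E\Delta_n\le70K^{3/2}n^{-1/2},\qquad\E|\pi_n\eta-\pi^*\eta|\le72K^{3/2}n^{-1/2},
\end{equation*}
in each of the following cases.
\begin{enumerate}
 \item The cost is $1$-Lipschitz in $x$, the space $\mathcal X$ is covered by $\mathcal N$ balls of radius $\epsilon$, and $K=e^2\mathcal N$.
 \item Both spaces are the closed unit ball of $\mathbb R^d$, $c(x,y)=|x-y|^2/4$, and $K=2(1+4\epsilon^{-1/2})^d$.
\end{enumerate}
\end{corollary}
\begin{proof}
It suffices to show that, for every $(\alpha,\beta)$, the optimal density satisfies $\rho(x,y)\le w(y)$ with $\beta w\le K$. Indeed, this gives $\chi\le\int w\,\mu\rho^*\dd\nu\le K$ for the population problem. Theorem~\ref{thm:lip} with $\rho=\rho_n$ gives $\Delta_n\le35KD$, and we conclude by \eqref{eq:ED} and \eqref{eq:test}.

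The marginal equation reads $f(x)=-\epsilon\log\int e^{(g-c(x,\cdot))/\epsilon}\dd\beta$, so $f$ inherits the Lipschitz constant of $c$ in $x$. In the first case, let $x_1,\ldots,x_{\mathcal N}$ be the centers of the balls and take $w=e^2\sum_i\rho(x_i,\cdot)$.

In the second case, let $x(y)$ maximize $\rho(\cdot,y)$. For $x=x(y)$ and $x'=x(y')$,
\begin{equation*}
 \log\frac{\rho(x,y)}{\rho(x',y)}+\log\frac{\rho(x',y')}{\rho(x,y')}
 =\frac{\langle x-x',y-y'\rangle}{2\epsilon}\le\frac{|(x+y)-(x'+y')|^2}{8\epsilon},
\end{equation*}
and both terms on the left are nonnegative. The set of points $x(y)+y$ lies in a ball of radius $2$. It therefore has a $\sqrt\epsilon$-net $\{x(y_i)+y_i\}$ with at most $(1+4\epsilon^{-1/2})^d$ elements. Take $w=e^{1/8}\sum_i\rho(x(y_i),\cdot)$.
\end{proof}

The linear error bound also applies to deterministic perturbations.

\begin{corollary}[Global Lipschitz stability]\label{cor:stab}
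Let $\phi=\phi_p$ with $1<p\le2$. Suppose that $c$ and the test function $\eta$ are $1$-Lipschitz in each variable. The optimal couplings $\pi,\pi'$ for any $(\mu,\nu)$ and $(\mu',\nu')$ satisfy
\begin{equation*}
 |\pi\eta-\pi'\eta|\le C\epsilon^{-2/(p-1)}\big(W_1(\mu,\mu')+W_1(\nu,\nu')\big),
\end{equation*}
where $C$ depends only on $p$.
\end{corollary}
\begin{proof}
Let $W$ be the sum of the two distances, and let $\alpha,\beta$ be $W_1$-optimal couplings of $(\mu,\mu')$ and $(\nu,\nu')$. Regard the optimal densities $\rho(x,y)$ and $\rho'(x',y')$ as functions on $\mathcal X^2\times\mathcal Y^2$. Both have partial integrals equal to one under $\alpha$ and $\beta$. With $(f',g')$ the potentials of the second problem, set
\begin{equation*}
 \sigma=\theta_p\big((f'(x')+g'(y')-c(x,y))/\epsilon\big).
\end{equation*}
The Lipschitz constant of $\theta_p$ on $(-\infty,1+3/\epsilon]$ is at most $C\epsilon K_\epsilon$, so $\|\sigma-\rho'\|_1\le CK_\epsilon W$. The pair $(\rho,\sigma)$ is of the form \eqref{eq:setting}, with $D\le2\|\sigma-\rho'\|_1$. Theorem~\ref{thm:lip} now gives $\|\rho-\rho'\|_1\le CK_\epsilon^2W$. Finally, $|\pi\eta-\pi'\eta|\le\|\rho-\rho'\|_1+W$.
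\end{proof}

\section{Lower bounds and the quadratic threshold}\label{sec:lower}
We now show that the rates obtained above are attained.

\begin{theorem}[Exact worst-case error]\label{thm:sharp}
Let $1<p\le2$. For all $n\ge1$ and $0<\epsilon\le1$, with constants depending only on $p$,
\begin{equation*}
 \mathcal R_p(n,\epsilon)\asymp\tau_p(n,\epsilon),\qquad
 \mathcal M_p(n,\epsilon)\gtrsim\frac{\tau_p(n,\epsilon)}{\log^C(e/\epsilon)}.
\end{equation*}
\end{theorem}

\begin{theorem}[Entropic lower bound]\label{thm:entlower}
Let $\phi=\phi_1$, $\mathcal X=\mathcal Y=[0,1]^d$ and $n\ge\epsilon^{-5d}$. There are a $1$-Lipschitz cost with values in $[0,1]$ and a test function $\eta$ such that, with constants depending only on $d$,
\begin{equation*}
 \inf_{\widehat T}\,\sup_{\mu,\nu}\E|\widehat T-\pi^*\eta|\gtrsim\frac{\epsilon^{-3d/2}}{\sqrt n\,\log^C(en)}.
\end{equation*}
\end{theorem}

\begin{theorem}[Beyond the quadratic penalty]\label{thm:threshold}
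Let $p>2$ and $0<\epsilon\le4^{-p}$. With constants depending only on $p$ and $\epsilon$,
\begin{equation*}
 \mathcal M_p(n,\epsilon)\asymp\mathcal R_p(n,\epsilon)\asymp n^{-(p+1)/(4p-2)}.
\end{equation*}
\end{theorem}

All the examples are built on finite spaces, and we call a pair $e=(x,y)$ an edge. We specify a reference coupling $\pi^0$, with marginals $\mu^0,\nu^0$ and density $\rho^0$. We also specify a scaled cost $\bar c$, which equals $-\phi'(\rho^0)$ on the support of $\pi^0$. If the oscillation of $\bar c$ is at most $1/\epsilon$, then $c=\epsilon(\bar c-\min\bar c)$ is an admissible cost. For any marginals $(\alpha,\beta)$, the optimal coupling minimizes
\begin{equation*}
 G(\pi)=\sum_e(\alpha\otimes\beta)(e)\,G_e\!\left(\frac{\pi(e)}{(\alpha\otimes\beta)(e)}\right),
\end{equation*}
where edges of product mass zero are omitted and
\begin{equation*}
 G_e(r)=\begin{cases}
 \phi(r)-\phi(\rho^0(e))-\phi'(\rho^0(e))\,(r-\rho^0(e)),&\pi^0(e)>0,\\
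 \phi(r)-\phi(0)+\bar c(e)\,r,&\pi^0(e)=0.
 \end{cases}
\end{equation*}
Indeed, $\epsilon G$ differs from \eqref{eq:primal} by a quantity that does not depend on $\pi$. On the support of $\pi^0$ we have $G_e\ge0$.

The first example collects the sampling imbalances of $N$ pairs of points and sends their total along a chain of length $L$. Fix integers $1\le L\le N$ and a number $R>0$. Let
\begin{equation*}
 \mathcal X=\{x_1,\ldots,x_N,a_1,\ldots,a_L\},\qquad
 \mathcal Y=\{y_1,\ldots,y_N,b_1,\ldots,b_L\},\qquad\omega=\frac1{2(2L-1)}.
\end{equation*}
There are four types of edges.
\begin{itemize}
 \item Each \emph{pair edge} $(x_i,y_i)$ has $\pi^0$-mass $1/(2N)$.
 \item Each \emph{chain edge}, $(a_k,b_k)$ with $k\le L$ or $(a_k,b_{k+1})$ with $k<L$, has $\pi^0$-mass $\omega$.
 \item The \emph{links} $(x_i,b_1)$ and $(a_L,y_i)$ have $\pi^0$-mass zero and $\bar c=R/8$.
 \item The remaining \emph{outer edges} have $\pi^0$-mass zero and $\bar c=R/2$.
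\end{itemize}
Let $\eta$ be the indicator of the $L$ edges $(a_k,b_k)$. For probability measures $\alpha,\beta$, define
\begin{gather*}
 e_+=\sum_i\big(\alpha(x_i)-\beta(y_i)\big)_+,\qquad e_-=\sum_i\big(\beta(y_i)-\alpha(x_i)\big)_+,\\
 V=2N\sum_i\Big[\big(\alpha(x_i)-\tfrac1{2N}\big)^2+\big(\beta(y_i)-\tfrac1{2N}\big)^2\Big],\\
 Z=\sum_k\big[|\alpha(a_k)-\mu^0(a_k)|+|\beta(b_k)-\nu^0(b_k)|\big].
\end{gather*}
The Cauchy--Schwarz inequality gives $e_++e_-\le\sqrt V$.

\begin{lemma}[Amplification]\label{lem:amp}
Let $\phi=\phi_p$ with $1\le p\le2$. Let $0<\kappa\le1/16$ and $\delta>0$ satisfy
\begin{equation}\label{eq:cond}
 L\delta\le\kappa,\qquad L^{p+1}\delta\le\kappa R,\qquad\phi_p'(8N)\le\kappa R,\qquad
 \log(1/\delta)\le\kappa R\ \text{ if }p=1.
\end{equation}
Then $|\bar c|\le R/2$. If $V\le\delta^2$ and $Z\le\kappa\delta$, the optimal coupling $\pi$ of $(\alpha,\beta)$ satisfies
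\begin{equation*}
 |\pi\eta-L\omega+Le_+|\le A\kappa L\delta,
\end{equation*}
where $A\ge1$ is an absolute constant.
\end{lemma}
\begin{proof}
We have $1/(4L)\le\omega\le1/(2L)$, and each $a_k$ and $b_k$ has reference mass $\omega$ or $2\omega$, at most $1/2$. Hence $1\le\rho^0\le4L$ on chain edges, while $\rho^0=2N$ on pair edges. The third condition in \eqref{eq:cond} gives $|\bar c|\le R/2$ and $1\le(2N)^{p-1}\le\kappa R$. The first gives $\delta\le\omega/4$.

We construct a competitor $\tilde\pi$. It puts mass $\min\{\alpha(x_i),\beta(y_i)\}$ on $(x_i,y_i)$, and the remaining mass of $x_i$ or $y_i$ on the link at that point. It puts no mass on outer edges. With $z_k=\sum_{l\le k}\beta(b_l)-\sum_{l<k}\alpha(a_l)$, set
\begin{equation*}
 \tilde\pi(a_k,b_k)=z_k-e_+,\qquad\tilde\pi(a_k,b_{k+1})=\alpha(a_k)-z_k+e_+.
\end{equation*}
We have $|z_k-\omega|\le Z$ for $k\le L$ and $|\alpha(a_k)-z_k-\omega|\le Z$ for $k<L$. So these masses are within $2\delta\le\omega/2$ of $\omega$. The marginal constraints hold by construction at every point other than $a_L$, and at $a_L$ because $\alpha$ and $\beta$ have equal total mass.

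We next bound $G(\tilde\pi)$. On the support of $\pi^0$,
\begin{equation*}
 G_e(r)\le\rho^0(e)^{p-2}\big(r-\rho^0(e)\big)^2,\qquad r\ge0.
\end{equation*}
For $p=1$ this follows from $\log t\le t-1$. For $p>1$ it follows by integrating the inequality $|r^{p-1}-r_0^{p-1}|\le r_0^{p-2}|r-r_0|$. On a pair edge, the density of $\tilde\pi$ is $1/M_i$ with $M_i=\max\{\alpha(x_i),\beta(y_i)\}$, and the product mass is at most $M_i^2$. The pair edges therefore contribute at most
\begin{equation*}
 (2N)^{p-2}\sum_i(1-2NM_i)^2\le(2N)^{p-1}V\le\kappa R\delta.
\end{equation*}
On a chain edge, the product mass is at most $CL^{-2}$ and the density is within $CL\delta\,\rho^0$ of $\rho^0$. The chain edges thus contribute at most $CL^{p+1}\delta^2\le C\kappa R\delta$. On a link, the density $r$ is at most $\max\{1/\beta(b_1),1/\alpha(a_L)\}\le8L$, so $\phi(r)-\phi(0)\le r\phi'(8N)\le\kappa Rr$. The links carry total mass $e_++e_-\le\delta$. Altogether,
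\begin{equation}\label{eq:Gupper}
 G(\tilde\pi)\le\frac R8(e_++e_-)+C\kappa R\delta.
\end{equation}

Now let $P_+$ and $P_-$ be the masses that $\pi$ gives to the links at $b_1$ and at $a_L$, respectively. Put $P=P_++P_-$, and let $Q$ be the mass of the outer edges. For all $r\ge0$ we have $\phi(r)-\phi(0)\ge-\kappa R(r+\delta)$. This is clear for $p>1$, and for $p=1$ it follows from $r\log r-r\ge r\log\delta-\delta$. Hence
\begin{equation*}
 G(\pi)\ge\frac R8(P+4Q)-\kappa R(P+Q+\delta).
\end{equation*}
Comparison with \eqref{eq:Gupper} gives first $P+Q\le C\delta$, and then $P+4Q\le e_++e_-+C\kappa\delta$. Equivalently,
\begin{equation*}
 (P_++Q-e_+)+(P_-+Q-e_-)+2Q\le C\kappa\delta.
\end{equation*}
The first two terms are nonnegative because $\pi(x_i,y_i)\le\min\{\alpha(x_i),\beta(y_i)\}$. Therefore $Q+|P_+-e_+|\le C\kappa\delta$.

Finally, add the marginal constraints at $b_1,\ldots,b_k$ and subtract those at $a_1,\ldots,a_{k-1}$. This gives $|\pi(a_k,b_k)+P_+-z_k|\le Q$. Thus $|\pi(a_k,b_k)-\omega+e_+|\le C\kappa\delta$, and we sum over $k$.
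\end{proof}

By Lemma~\ref{lem:amp}, estimating $\pi\eta$ amounts to estimating the nonsmooth functional $Le_+$. The Appendix derives the following bound from this observation.

\begin{lemma}[Moment matching]\label{lem:mm}
There are absolute constants $N_0\ge4$ and $0<\kappa_0\le1/16$ with the following property. Let $1\le p\le2$, let $N\ge N_0$ be even, and suppose that \eqref{eq:cond} holds with $\delta=\sqrt{N/n}$ and some $\kappa\le\kappa_0/\log N$. Then, in the example above and with an absolute constant,
\begin{equation*}
 \inf_{\widehat T}\,\sup_{\mu,\nu}\E|\widehat T-\pi^*\eta|\gtrsim\frac{L\delta}{\log N}.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound is contained in Theorem~\ref{thm:upper}. For the lower bound on $\mathcal R_p$, put $R=1/\epsilon$, $\kappa=1/(2800A)$ and
\begin{equation*}
 N=\Big\lfloor\min\Big\{\tfrac18\kappa^{1/(p-1)}K_\epsilon,\ \tfrac{1}{2500}\kappa^2n\Big\}\Big\rfloor.
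\end{equation*}
If $N<\kappa^{-3}$, then $K_\epsilon$ or $n$ is bounded by a constant. In that case $\tau_p\lesssim n^{-1/2}$, and \eqref{eq:trivial} suffices. Otherwise set
\begin{equation*}
 \delta=50\sqrt{N/n}\le\kappa,\qquad
 L=\Big\lfloor\min\Big\{\kappa^3N,\ \kappa/\delta,\ (\kappa R/\delta)^{1/(p+1)}\Big\}\Big\rfloor\ge1.
\end{equation*}
Then \eqref{eq:cond} holds. Moreover $L\delta\gtrsim\tau_p$, because either $N\asymp K_\epsilon$ and $\delta\asymp s$, or $\delta\asymp1$.

Take $(\mu,\nu)=(\mu^0,\nu^0)$ and $(\alpha,\beta)=(\mu_n,\nu_n)$. The binomial variances give $\E V\le2N/n$ and $\E Z\le\sqrt{2L/n}$. By Markov's inequality, each of the events $\{V>\delta^2\}$ and $\{Z>\kappa\delta\}$ has probability at most $1/1250$.

The variable $U=n(\mu_n(x_i)-\nu_n(y_i))$ is a sum of $n$ independent symmetric variables with values in $\{-1,0,1\}$. It satisfies $\E U^2\ge n/(2N)\ge1/2$, and so $\E U^4\le\E U^2+3(\E U^2)^2\le5(\E U^2)^2$. H\"older's inequality gives $\E|U|\ge\sqrt{n/(10N)}$, and therefore $\E e_+\ge\frac17\sqrt{N/n}$. Since $\E e_+^2\le\E V\le2N/n$, the Paley--Zygmund inequality yields $\mathbb P(e_+\ge\delta/700)\ge1/400$.

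With probability at least $1/400-2/1250>0$, we thus have $V\le\delta^2$, $Z\le\kappa\delta$ and $e_+\ge\delta/700$. On this event, apply Lemma~\ref{lem:amp} to the empirical marginals and to the population marginals, for which $e_+=0$. We obtain
\begin{equation*}
 |\pi_n\eta-\pi^*\eta|\ge L\delta\Big(\frac1{700}-2A\kappa\Big)=\frac{L\delta}{1400}.
\end{equation*}
This proves $\mathcal R_p\gtrsim\tau_p$.

For the minimax bound, put $\ell=\log(eK_\epsilon)$, $\kappa=\kappa_0/\ell$ and $R=1/\epsilon$. Let $N$ be the largest even integer not exceeding $\min\{\kappa^{1/(p-1)}K_\epsilon/8,\kappa^2n\}$. If $N<N_0$, then $K_\epsilon$ or $n$ is at most $C\ell^C$. So $\tau_p\lesssim\ell^Cn^{-1/2}$, and \eqref{eq:trivial} suffices. Otherwise let $\delta=\sqrt{N/n}\le\kappa$ and
\begin{equation*}
 L=\Big\lfloor\min\Big\{N,\ \kappa/\delta,\ (\kappa R/\delta)^{1/(p+1)}\Big\}\Big\rfloor\ge1.
\end{equation*}
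Either $N\gtrsim K_\epsilon/\ell^C$ or $\delta\gtrsim1/\ell$, and in both cases $L\delta\gtrsim\tau_p/\ell^C$. Since $\log N\le\ell$, Lemma~\ref{lem:mm} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entlower}]
Put $\ell=\log(en)$, $\kappa=\kappa_0/\ell$ and $R=3\ell/\kappa$. Let $N$ be the largest even integer not exceeding $(\epsilon R)^{-d}/2$. If $N<\max\{N_0,1/\kappa\}$, then $\epsilon^{-d}\lesssim\ell^C$, and the Bernoulli example behind \eqref{eq:trivial} suffices.

Otherwise $\epsilon R\le1$. Take $L=N$ and $\delta=\sqrt{N/n}$. From $n\ge\epsilon^{-5d}\ge N^5$ we get $\delta\le N^{-2}$, so \eqref{eq:cond} holds with $p=1$. Place the $2N$ points of each finite space on a grid of spacing $\epsilon R$ in $[0,1]^d$. The cost $c=\epsilon(\bar c-\min\bar c)$ takes values in $[0,\epsilon R]$, so it is $1$-Lipschitz on the product of these point sets. Extend it to a $1$-Lipschitz function with values in $[0,1]$, and extend $\eta$ by zero. Lemma~\ref{lem:mm} gives a lower bound of order $N^{3/2}/(\sqrt n\log N)$, and $N\gtrsim\epsilon^{-d}\ell^{-2d}$.
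\end{proof}

In the first example the length of the chain is limited by $\epsilon$. When $p>2$, the penalty has vanishing curvature at zero. An arbitrarily long chain of almost empty edges can then attract the flow, even inside a dense block.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The upper bound is Theorem~\ref{thm:upper} with $\gamma=1/(p-1)$. For the lower bound, put $\delta=1/(8\sqrt n)$, and let $M$ be the largest integer such that
\begin{equation}\label{eq:M}
 4^pM^{2p-1}\delta^{p-2}\le1/128.
\end{equation}
By \eqref{eq:trivial} we may assume that $n$ is large. Then $M\ge4$, $M\asymp\delta^{-(p-2)/(2p-1)}$ and $4M\delta\le1$.

Let $\mathcal X=\{x_0,\ldots,x_{M+1}\}$ and $\mathcal Y=\{y_0,\ldots,y_{M+1}\}$. The measures $\mu^0,\nu^0$ give mass $1/4$ to the indices $0$ and $M+1$, and mass $1/(2M)$ to each other index. The edges are of five types.
\begin{itemize}
 \item The \emph{end edges} $(x_0,y_0)$ and $(x_{M+1},y_{M+1})$ have $\pi^0$-mass $1/4$, hence density $4$.
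 \item The \emph{diagonal edges} $(x_k,y_k)$, $1\le k\le M$, have $\pi^0$-mass $\delta$, hence density $4M^2\delta$.
 \item The \emph{bulk edges} $(x_k,y_l)$, with $1\le k,l\le M$ and $l-k\not\equiv0,1\pmod M$, have density $b=(2M-4M^2\delta)/(M-2)\in[1,4]$.
 \item The \emph{forward edges} $(x_k,y_{k+1})$, $0\le k\le M$, have $\pi^0$-mass zero and $\bar c=0$.
 \item The remaining \emph{outer edges} have $\pi^0$-mass zero and $\bar c=1$.
\end{itemize}
Then $\pi^0$ couples $\mu^0$ and $\nu^0$, and it is optimal because $G(\pi^0)=0$ and every $G_e$ is nonnegative. Condition \eqref{eq:M} implies $M^2\delta\le1$, so $\rho^0\le4$. The oscillation of $\bar c$ is therefore at most $4^{p-1}+1\le1/\epsilon$.

Let $\mu'$ be obtained from $\mu^0$ by moving mass $\delta$ from $x_{M+1}$ to $x_0$, and let $\pi'$ be optimal for $(\mu',\nu^0)$. Obtain a competitor $\tilde\pi$ from $\pi^0$ by adding $\delta$ to every forward edge and subtracting $\delta$ from $(x_k,y_k)$ for $1\le k\le M+1$.

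On $(x_0,y_0)$, every coupling of $(\mu',\nu^0)$ has density at most $1/(1/4+\delta)<4$, and $\tilde\pi$ attains this bound. Since $G_e$ is decreasing on $[0,4]$ for this edge, it contributes at least as much to $G(\pi')$ as to $G(\tilde\pi)$. On the other end edge, the bulk edges and the outer edges, $\tilde\pi$ has density $\rho^0$ and contributes zero. Each of the $2M+1$ forward and diagonal edges has product mass at least $1/(4M^2)$ and contributes at most $(4M^2)^{p-1}\delta^p$. By optimality and \eqref{eq:M}, the edges other than $(x_0,y_0)$ contribute to $G(\pi')$ at most
\begin{equation*}
 (2M+1)(4M^2)^{p-1}\delta^p\le\delta^2/128.
\end{equation*}

On outer edges $G_e(r)\ge r$. On bulk edges $G_e(r)\ge(r-b)^2/2$, because $|r^{p-1}-b^{p-1}|\ge|r-b|$ for $b\ge1$. The product masses of the bulk edges have not changed, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:leak}
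 \sum_{e\text{ bulk or outer}}|\pi'(e)-\pi^0(e)|\le\frac\delta8+\frac{\delta^2}{128}\le\frac\delta4.
\end{equation}
For $0\le k\le M$, the marginal constraints imply
\begin{equation*}
 \sum_{i\le k<l}(\pi'-\pi^0)(x_i,y_l)-\sum_{l\le k<i}(\pi'-\pi^0)(x_i,y_l)=\delta.
\end{equation*}
Apart from $(x_k,y_{k+1})$, all edges in these sums are bulk or outer edges. Hence $\pi'(x_k,y_{k+1})\ge3\delta/4$ by \eqref{eq:leak}. If $\eta$ is the indicator of the forward edges, then
\begin{equation*}
 \pi'\eta-\pi^0\eta\ge\tfrac34M\delta\gtrsim\delta^{(p+1)/(2p-1)}.
\end{equation*}

The $\chi^2$ divergence of $\mu'$ from $\mu^0$ is $8\delta^2=1/(8n)$. The Kullback--Leibler divergence between the two sample laws is thus at most $1/8$, and their total variation distance is at most $1/4$ by Pinsker's inequality. It follows that every estimator has risk at least $\frac38(\pi'\eta-\pi^0\eta)$ under one of the two laws.
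\end{proof}

\section{Conclusion}\label{sec:concl}
The optimal coupling can be stable when the dual potentials are not. For penalties between the entropy and the square, its sensitivity to the marginals is bounded by the size of its density, whatever the shape of its support. In the worst-case bound $K^{3/2}n^{-1/2}$, the factor $\sqrt{K/n}$ is the total imbalance created by sampling. The remaining factor $K$ is the length of the chain along which this imbalance may have to travel. Beyond the quadratic penalty the chain can grow with $n$, and the uniform parametric rate is lost.

Our lower bounds use specially constructed costs, and the examples may depend on $n$. They do not exclude better bounds for a particular cost, and we do not know whether the factor $\epsilon^{-3d/4}$ in Corollary~\ref{cor:ent} is optimal for the squared Euclidean cost. The logarithmic gap between the empirical coupling and the best estimator for $p\le2$ also remains open, as does the extension of the density bounds from $L^1(\mu_n\otimes\nu_n)$ to $L^1(\mu\otimes\nu)$.

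\appendix
\section{Proof of the moment-matching lemma}
\begin{proof}[Proof of Lemma~\ref{lem:mm}]
We use the following consequence of Bernstein's theorem on polynomial approximation of $|t|$; see \citet[Lemma 1]{CL}. There is an absolute constant $b>0$ such that, for every even $k\ge2$, there are probability measures $\Lambda_0,\Lambda_1$ on $[-1,1]$ with equal moments up to order $k$ and
\begin{equation*}
 \int|t|\dd\Lambda_1-\int|t|\dd\Lambda_0\ge b/k.
\end{equation*}
Take $k=2\lceil\log N\rceil$. Under the prior indexed by $h\in\{0,1\}$, draw $t_1,\ldots,t_{N/2}$ independently from $\Lambda_h$. Set $\nu=\nu^0$, let $\mu=\mu^0$ on the points $a_l$, and put
\begin{equation*}
 \mu(x_{2i-1})=\frac{1+\delta t_i}{2N},\qquad\mu(x_{2i})=\frac{1-\delta t_i}{2N}.
\end{equation*}
For these marginals, $V\le\delta^2$, $Z=0$ and $e_+=\frac{\delta}{2N}\sum_i|t_i|$. The two prior means of $e_+$ differ by at least $b\delta/(4k)$, and its standard deviation is at most $\delta/\sqrt N$.

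Choose $N_0$ so large that, under each prior, $e_+$ is within $b\delta/(32k)$ of its mean with probability at least $7/8$. Choose $\kappa_0$ so small that $A\kappa\le b/(32k)$. Write $\zeta=bL\delta/(16k)$. By Lemma~\ref{lem:amp}, there are numbers $m_0,m_1$ with $|m_0-m_1|\ge4\zeta$ such that $|\pi^*\eta-m_h|\le\zeta$ with probability at least $7/8$ under prior $h$.

We now compare the two laws of the data. For each $X$-observation, record only the point $a_l$ or the set $\{x_{2i-1},x_{2i}\}$ in which it falls. The joint law of this record and the $Y$-sample does not depend on the $t_i$. Given the record, the remaining data are independent across $i$. If the $i$th set was hit $n_i$ times, its data are signs $s\in\{-1,1\}^{n_i}$, whose density with respect to the uniform law is
\begin{equation*}
 \int\prod_{l=1}^{n_i}(1+\delta ts_l)\,\Lambda_h(\mathrm dt).
\end{equation*}
Expand the product. The terms of degree at most $k$ agree for the two priors. By Parseval's identity, the total variation distance between the two conditional laws of $s$ is at most
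\begin{equation*}
 \Big(\sum_{l>k}\binom{n_i}{l}\delta^{2l}\Big)^{1/2}.
\end{equation*}
The variable $n_i$ is binomial with parameters $n$ and $1/N$, so $\E\binom{n_i}{l}=\binom nlN^{-l}\le\delta^{-2l}/l!$. Summing over $i$ and using Jensen's inequality, we bound the total variation distance between the laws of the full data by
\begin{equation*}
 \frac N2\Big(\sum_{l>k}\frac1{l!}\Big)^{1/2}\le\frac{N}{\sqrt{k!}}\le\frac14,
\end{equation*}
after increasing $N_0$ if necessary.

Given an estimator $\widehat T$, select whichever of $m_0,m_1$ is closer to it. The two error probabilities of this test sum to at least $3/4$, so one of them is at least $3/8$. Under the corresponding prior, $|\widehat T-\pi^*\eta|\ge\zeta$ with probability at least $3/8-1/8=1/4$. The maximal risk is therefore at least $\zeta/4\gtrsim L\delta/\log N$.
\end{proof}

\end{document}
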